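\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\binf}{\partial_\infty M}
\newcommand{\bint}{\partial_0 M}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title[Explicit barriers on an AH manifold with inner boundary]{Explicit barriers for the prescribed scalar curvature and Lichnerowicz equations on an asymptotically hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gicquaud's theorem on the prescription of scalar curvature on an asymptotically hyperbolic manifold with inner boundary. One function and its reciprocal serve as global barriers. We then use the same argument for the Lichnerowicz equation with apparent horizons. In the limiting case of that problem, a counterexample shows that a positive Yamabe invariant of the horizon is not enough, and we prove existence under a corrected hypothesis.
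\end{abstract}

\maketitle

\noindent{\bf Keywords}: asymptotically hyperbolic manifolds, prescribed scalar curvature, Lichnerowicz equation, apparent horizons, barriers.

\section{Introduction}

This article returns to two boundary value problems treated by Gicquaud \cite{Gi}: the conformal prescription of scalar curvature, and the Lichnerowicz equation with apparent horizons. We solve both using only explicit barriers and the linear elliptic theory of compact domains.

Throughout, $(M^n,g)$, $n\ge3$, is a connected asymptotically hyperbolic manifold of class $\cC^{l,\beta}$, with boundary at infinity $\binf\neq\emptyset$ and a possibly empty inner boundary $\bint$. The unit normal to $\bint$ pointing out of $M$ is $\nu$. We fix $k\ge2$ and $\alpha\in(0,1)$ with $k+\alpha\le l+\beta$, and put
$$\kappa=\frac4{n-2},\qquad a=(n-1)\kappa,\qquad \Delta=\operatorname{div}\nabla .$$
The metric $\varphi^\kappa g$ has scalar curvature $\varphi^{-\kappa-1}(-a\Delta\varphi+\scal\,\varphi)$. The main result of \cite{Gi}, Th\'eor\`eme 1.1, is the following. We prove it in full.

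\begin{theorem}\label{thmScal}
Let $R,\widehat R\in\cC^{k-2,\alpha}_0$ tend to $-n(n-1)$ at $\binf$, with $\widehat R<0$. Consider the equation
$$-a\Delta\varphi+R\varphi=\widehat R\varphi^{\kappa+1}$$
with either of the following conditions on $\bint$.
\begin{enumerate}
\item \textbf{Dirichlet condition}: $\varphi=\varphi_0$, where $0<\varphi_0\in\cC^{k,\alpha}(\bint)$.
\item \textbf{Prescribed mean curvature}: $\mu\,\partial_\nu\varphi-H\varphi=-\widehat H\varphi^{1+\kappa/2}$, where $\mu>0$ is a constant, $H,\widehat H\in\cC^{k-1,\alpha}(\bint)$ and $\widehat H\ge0$.
\end{enumerate}
There is exactly one positive solution $\varphi\in\cC^{k,\alpha}_0$ tending to $1$ at $\binf$. If $R-\widehat R\in\cC^{k-2,\alpha}_\delta$ with $\delta\in[0,n)$, then $\varphi-1\in\cC^{k,\alpha}_\delta$.
\end{theorem}

The proof in \cite{Gi} uses a monotone iteration on the noncompact manifold, barriers in the sense of distributions, several generalized maximum principles, and a second pair of barriers for the decay. Later treatments of the case $\bint=\emptyset$, in various more general settings, use weighted Fredholm theory \cite{AILS,ALM,Gi2} or piecewise subsolutions \cite{HN}. Two observations let us do without these tools.
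\begin{itemize}
\item If $f$ solves a Poisson equation on the \emph{compactified} manifold, then $\varepsilon e^{\lambda f}$ is a classical subsolution bounded away from zero, and its reciprocal is a supersolution.
\item The functions $\varphi-1$ and $\varphi^{-\kappa}-1$ satisfy the same \emph{linear} differential inequality. One comparison then gives both the limit at infinity and the whole range of decay rates.
\end{itemize}
The remaining devices are classical: truncation and minimization between barriers (compare \cite[Section I.2]{St}), exhaustion by compact domains \cite{AM,AR}, and comparison with powers of a defining function \cite{GL}. Our subsolution amounts to a conformal change to negative scalar curvature, a step carried out by other means in \cite[Section 6]{AILS}.

\medskip

We turn to the second problem. Let $\sigma_i$ be the components of $\bint$. Let $S$ be their second fundamental form for the normal $N=-\nu$, with trace $H_i$ and trace-free part $\mathring S$. The sign is such that $H_i>0$ when area increases in the direction $N$. Given $\tau\in[-1,1]$ and signs $\epsilon_i=\pm1$, we call $\sigma_i$ \textbf{critical} if $\epsilon_i\tau=-1$.

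\begin{theorem}\label{thmLich}
Let $L\in\cC^{k-1,\alpha}_0$ be a symmetric trace-free $2$-tensor with $|L|\to0$ at $\binf$ and $\epsilon_iL_{\nu\nu}\ge0$ on each $\sigma_i$. Assume that on each critical component
\begin{equation}\label{hyp}
\scal_{\sigma_i}>|\mathring S|^2\quad\text{for some metric conformal to $g$,}
\end{equation}
where $\scal_{\sigma_i}$ is the scalar curvature of the induced metric. Then the problem
\begin{equation}\label{lich}
\left\{\begin{aligned}
&-a\Delta\varphi+\scal\,\varphi+n(n-1)\varphi^{\kappa+1}-|L|^2\varphi^{-\kappa-3}=0,\\
&\tfrac a2\partial_\nu\varphi-H_i\varphi=\epsilon_i\big[L_{\nu\nu}\varphi^{-1-\kappa/2}-(n-1)\tau\varphi^{1+\kappa/2}\big]\quad\text{on }\sigma_i
\end{aligned}\right.
\end{equation}
has a positive solution $\varphi\in\cC^{k,\alpha}_0$ tending to $1$ at $\binf$. If $\scal+n(n-1)$ and $|L|^2$ lie in $\cC^{k-2,\alpha}_\delta$ with $\delta\in[0,n)$, then $\varphi-1\in\cC^{k,\alpha}_\delta$.
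\end{theorem}

Th\'eor\`eme 1.2 of \cite{Gi} is this statement with \eqref{hyp} replaced by positivity of the Yamabe invariant $\mathcal Y(\sigma_i)$.\footnote{We refer to the arXiv text of \cite{Gi}. The exponents $\alpha/2$ in its Th\'eor\`eme 1.2 are misprints for $\kappa/2$; see equation (4.5) there.} The two statements agree when no component is critical, in particular when $|\tau|<1$. They also agree when the critical components are umbilic. In general \eqref{hyp} is more restrictive, and we do not obtain the statement as printed. In fact that statement is false:

\begin{theorem}\label{thmCtr}
For every $n\ge3$ there is a smooth asymptotically hyperbolic manifold whose inner boundary $\sigma_1$ is conformal to the round sphere, and on which \eqref{lich}, with $L=0$ and $\epsilon_1\tau=-1$, has no positive solution $\varphi\in\cC^2(M)$ tending to $1$ at $\binf$.
\end{theorem}

The discrepancy comes from one sign. For a foliation by level sets of a distance function $t$, the Gauss and Riccati equations give
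\begin{equation}\label{gauss}
\scal=\scal_t-|S|^2-H^2-2\partial_tH ,
\end{equation}
where $\scal_t$, $S$ and $H=\Delta t$ refer to the leaves. The formula following Lemme 5.2 of \cite{Gi} has $+|S|^2$.

For Theorem \ref{thmLich} we take two ideas from \cite{Gi}: the conformal normalization of a critical component, and the use of a function of the distance to $\bint$ as supersolution. Here a single function serves for all components, and the subsolution is the one already used for Theorem \ref{thmScal}. On compact manifolds, the critical case corresponds to the threshold $\mathfrak D_n=1$ of \cite{CMR}. For another construction of data with horizons, see \cite{KK}. The construction of TT-tensors in \cite{Gi} is an independent linear result, which we neither use nor revisit.

\section{Preliminaries}

In this section we reduce both problems to finding a pair of barriers.

\subsection{Asymptotically hyperbolic manifolds}

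We have $M=\Mbar\setminus\binf$, where $\Mbar$ is a smooth compact manifold whose boundary components are divided between $\binf$ and $\bint$. The metric is $g=\rho^{-2}\gbar$, where $\gbar$ is a $\cC^{l,\beta}$ metric on $\Mbar$. The smooth function $\rho\geq0$ vanishes exactly on $\binf$, and $|d\rho|_{\gbar}=1$ there. Then $\scal\in\cC^{k-2,\alpha}_0$ tends to $-n(n-1)$, and
\begin{equation}\label{lap}
\Delta u=\rho^2\Dbar u-(n-2)\rho\langle d\rho,du\rangle_{\gbar}.
\end{equation}
We will use the second derivative test in the following form.
\begin{itemize}
\item[$(\star)$] Let $u\in\cC^2(M)$ attain its maximum at $p$. If $p\in\bint$, assume $\partial_\nu u(p)\le0$. Then $du(p)=0$ and $\Delta u(p)\le0$.
\end{itemize}
Indeed, at a boundary maximum the tangential derivatives vanish and $\partial_\nu u\ge0$, so $du(p)=0$. The Hessian is then nonpositive on a half-space of directions, hence on all directions.

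\subsection{Function spaces and linear estimates}\label{secLin}

The norm of $u$ in $\cC^{j,\alpha}_\delta$ is the supremum over $p\in M$ of $\rho(p)^{-\delta}$ times the $\cC^{j,\alpha}$ norm of $u$ in a M\"obius chart at $p$. Near $\binf$, such a chart is a chart of $\Mbar$ dilated by $1/\rho(p)$ and restricted to a ball of fixed size. In these charts $g$ is uniformly positive and uniformly bounded in $\cC^{k,\alpha}$ \cite[Chapter 2]{Lee}.

We use the standard local regularity theory for the Laplacian; see \cite[Chapters 6 and 8]{GT}, \cite{Li} and \cite{GR}. Let $u\in W^{1,2}_{\rm loc}$ be a bounded weak solution of $-\Delta u=F$, with $\partial_\nu u=G$ on the boundary.
\begin{enumerate}
\item[(i)] If $F$ and $G$ are bounded, then $u\in\cC^{0,\alpha'}$ for some $\alpha'\in(0,1)$.
\item[(ii)] If $F$ is bounded and $G\in\cC^{0,\alpha'}$, $0<\alpha'<1$, then $u\in\cC^{1,\alpha'}$.
\item[(iii)] If $F\in\cC^{j-2,\alpha}$ and $G\in\cC^{j-1,\alpha}$, $2\le j\le k$, then $u\in\cC^{j,\alpha}$.
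\end{enumerate}
In each case the norm of $u$ on a compact set is controlled by $\sup|u|$ and the norms of the data on a neighbourhood. The same holds with a $\cC^{k,\alpha}$ Dirichlet datum in place of $G$. The interior estimates are uniform over M\"obius charts, and the interior Schauder estimate in these charts gives:
\begin{enumerate}
\item[(iv)] If $u\in\cC^{k,\alpha}_{\rm loc}(M)$ is $O(\rho^\delta)$, $W\in\cC^{k-2,\alpha}_0$ and $\Delta u-Wu\in\cC^{k-2,\alpha}_\delta$, then $u\in\cC^{k,\alpha}_\delta$.
\end{enumerate}

\subsection{The method of barriers}

All our problems have the form $\cP\varphi=0$ on $M$, $\cB\varphi=0$ on $\bint$. Here
$$\cP\varphi=-a\Delta\varphi+R\varphi+K\varphi^{\kappa+1}-A\varphi^{-\kappa-3},$$
and either $\cB\varphi=\varphi-\varphi_0$ with $\varphi_0$ as in Theorem \ref{thmScal}, or
\begin{equation}\label{robin}
\cB\varphi=\tfrac a2\partial_\nu\varphi-h\varphi-b\varphi^{-1-\kappa/2}-(n-1)c\,\varphi^{1+\kappa/2}.
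\end{equation}
We always assume that $R,K,A\in\cC^{k-2,\alpha}_0$, that $h,b,c\in\cC^{k-1,\alpha}(\bint)$, and that
$$K>0,\quad A\ge0,\quad b\ge0,\qquad K,-R\to n(n-1)\ \text{ and }\ A\to0\ \text{ at }\binf .$$
In particular $\inf K>0$. A \textbf{supersolution} is a function $\varphi_+\in\cC^2(M)$, lying between two positive constants, with $\cP\varphi_+\ge0$ and $\cB\varphi_+\ge0$. For a \textbf{subsolution} the last two inequalities are reversed.

\begin{prop}\label{propEx}
If a subsolution $\varphi_-$ and a supersolution $\varphi_+$ satisfy $\varphi_-\le\varphi_+$, there is a solution $\varphi\in\cC^{k,\alpha}_0$ between them.
\end{prop}

\begin{proof}
In the case \eqref{robin}, write the problem as $-\Delta\varphi=F(x,\varphi)$, $\partial_\nu\varphi=G(x,\varphi)$. Define $\widetilde F(x,s)$ and $\widetilde G(x,s)$ by evaluating $F$ and $G$ at the point of $[\varphi_-(x),\varphi_+(x)]$ nearest to $s$. These functions are bounded and continuous. For large $j$, let $\Omega_j=\{\rho\ge1/j\}$ and minimize
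$$\frac12\int_{\Omega_j}|du|^2-\int_{\Omega_j}\int_0^{u(x)}\widetilde F(x,s)\,ds-\int_{\bint}\int_0^{u(x)}\widetilde G(x,s)\,ds$$
among the $u\in W^{1,2}(\Omega_j)$ equal to $\varphi_-$ on $\{\rho=1/j\}$. In the Dirichlet case, omit all integrals over $\bint$ and require $u=\varphi_0$ there.

The last two terms are Lipschitz for the $L^1$ norms of $u$ and of its trace. So the functional is coercive by the Poincar\'e inequality, and weakly lower semicontinuous by compactness of the Sobolev and trace embeddings. It therefore has a minimizer $u_j$, which is a weak solution of the truncated problem.

The function $w=\max(u_j-\varphi_+,0)$ is an admissible test function, and
$$\int_{\Omega_j}\langle du_j,dw\rangle=\int_{\Omega_j}F(x,\varphi_+)w+\int_{\bint}G(x,\varphi_+)w\le\int_{\Omega_j}\langle d\varphi_+,dw\rangle .$$
Hence $\int|dw|^2\le0$ and $w=0$. In the same way $u_j\ge\varphi_-$, so the truncation has no effect on $u_j$.

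The $u_j$ thus lie between fixed positive constants. Apply (i), then (ii) with exponent $\alpha'$, then (ii) with exponent $\alpha$, then (iii) repeatedly. This bounds $u_j$ in $\cC^{k,\alpha}$ on each compact subset of $M$, for $j$ large. A subsequence converges in $\cC^2_{\rm loc}(M)$ to a solution $\varphi$. The bounds are uniform over M\"obius charts, so $\varphi\in\cC^{k,\alpha}_0$.
\end{proof}

\subsection{Behaviour near $\binf$}

The barriers need not tend to $1$, because the equation itself forces the solution to do so.

\begin{prop}\label{propDecay}
Let $\varphi\in\cC^{k,\alpha}_0$ satisfy $\inf\varphi>0$ and $\cP\varphi=0$. Then $\varphi\to1$ at $\binf$. If $R+K$ and $A$ lie in $\cC^{k-2,\alpha}_\delta$ with $\delta\in[0,n)$, then $\varphi-1\in\cC^{k,\alpha}_\delta$.
\end{prop}

\begin{proof}
With $E=(R+K)\varphi-A\varphi^{-\kappa-3}$, the equation reads
\begin{equation}\label{eqE}
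(n-1)\kappa\,\Delta\varphi=K(\varphi^{\kappa+1}-\varphi)+E .
\end{equation}
By convexity,
$$\varphi^{\kappa+1}-\varphi\ge\kappa(\varphi-1),\qquad \Delta(\varphi^{-\kappa})\ge-\kappa\varphi^{-\kappa-1}\Delta\varphi .$$
For the operator $D=K-(n-1)\Delta$, it follows that
$$D(\varphi-1)\le-E/\kappa,\qquad D(\varphi^{-\kappa}-1)\le\varphi^{-\kappa-1}E .$$
So if $w$ is either of the bounded functions $\varphi-1$ and $(\varphi^{-\kappa}-1)/\kappa$, we have $Dw\le C|E|$.

By \eqref{lap},
$$D\rho^t=(n-1)\big[(n-t)(t+1)+o(1)\big]\rho^t .$$
Fix $s\in(0,n)$. There are $c_0>0$ and a collar $U=\{0<\rho\le\rho_0\}$, disjoint from $\bint$, on which $D\rho^t\ge c_0\rho^t$ for $t=-\frac12,\,0,\,s$. Suppose that $|E|\le\eta+O(\rho^s)$ for a constant $\eta\ge0$. For $C'$ large and every $\varepsilon>0$, the function
$$z=w-C\eta/c_0-C'\rho^s-\varepsilon\rho^{-1/2}$$
satisfies $Dz\le0$ on $U$, is negative on $\{\rho=\rho_0\}$, and tends to $-\infty$ at $\binf$. At a positive maximum we would have $Dz>0$, so $z\le0$ on $U$. Let $\varepsilon\to0$. Since $1-\varphi\le(\varphi^{-\kappa}-1)/\kappa$, the two choices of $w$ together give
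$$|\varphi-1|\le C\eta/c_0+C'\rho^s\quad\text{on }U,$$
with $C$ and $c_0$ independent of $\eta$.

As $E\to0$, we may take $s=1$ and any $\eta>0$. Hence $\varphi\to1$. The second claim is trivial for $\delta=0$. For $\delta>0$ we have $E\in\cC^{k-2,\alpha}_\delta$, and the choice $s=\delta$, $\eta=0$ gives $\varphi-1=O(\rho^\delta)$. Finally, $(\varphi^{\kappa+1}-\varphi)/(\varphi-1)$ is a smooth function of $\varphi>0$, so (iv) applies to \eqref{eqE} with $u=\varphi-1$.
\end{proof}

\section{Solving the prescribed scalar curvature equation}

\subsection{Construction of a subsolution}

Let $f\in\cC^{2,\alpha}(\Mbar)$ solve
$$\Dbar f=1\ \text{ on }\Mbar,\qquad f=0\ \text{ on }\binf,\qquad\partial_\nu f=-1\ \text{ on }\bint .$$
This is a uniformly elliptic linear problem on a compact manifold, with the two conditions on different boundary components. It is solved by the Lax--Milgram theorem and the regularity theory of Section \ref{secLin}, applied to $\gbar$.

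\begin{lemma}\label{lmSub}
Fix $\lambda$ large, with $\frac a2\lambda\ge1+|h|$ in the case \eqref{robin}. Then $\varphi_-=\varepsilon e^{\lambda f}$ is a subsolution for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Use \eqref{lap} and complete the square:
$$\frac{\Delta\varphi_-}{\varphi_-}=\lambda\rho^2+|\lambda\rho\,df|^2_{\gbar}-(n-2)\langle d\rho,\lambda\rho\,df\rangle_{\gbar}\ge\lambda\rho^2-\frac{(n-2)^2}4|d\rho|^2_{\gbar}.$$
Therefore
$$-a\frac{\Delta\varphi_-}{\varphi_-}+R\le-a\lambda\rho^2+\big[(n-1)(n-2)|d\rho|^2_{\gbar}+R\big].$$
The bracket is independent of $\lambda$ and tends to $-2(n-1)$ at $\binf$. It is thus at most $-1$ outside a compact set, and for $\lambda$ large the right-hand side is at most $-1$ everywhere. Since $A,b\ge0$, we get
$$\cP\varphi_-\le(-1+K\varphi_-^\kappa)\varphi_-,\qquad\cB\varphi_-\le\big(-1+(n-1)|c|\varphi_-^{\kappa/2}\big)\varphi_-,$$
the latter in the case \eqref{robin}. Both are negative for small $\varepsilon$, as is $\varphi_--\varphi_0$ in the Dirichlet case.
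\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thmScal}]
Here $K=-\widehat R$ and $A=0$. After multiplication by $a/(2\mu)$, the mean curvature condition takes the form \eqref{robin} with $b=0$ and $c\le0$.

Put $\varphi_+=1/\varphi_-=\varepsilon^{-1}e^{-\lambda f}$. The quotient $\Delta\varphi_+/\varphi_+$ is bounded and independent of $\varepsilon$, while $\inf\varphi_+\to\infty$ as $\varepsilon\to0$. So for small $\varepsilon$ we have $\cP\varphi_+\ge0$ and $\varphi_+\ge\varphi_-$, and also $\varphi_+\ge\varphi_0$ in the Dirichlet case. In the other case $\cB\varphi_+\ge(\frac a2\lambda-h)\varphi_+\ge0$. Propositions \ref{propEx} and \ref{propDecay} now give everything except uniqueness.

Let $\varphi_1,\varphi_2$ be positive solutions tending to $1$, and suppose that $q=\varphi_1/\varphi_2$ exceeds $1$ somewhere. Then $q$ attains its maximum at a point $p\in M$, where $\varphi_1>\varphi_2$. If $p\in\bint$, we are not in the Dirichlet case, and at $p$
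$$\tfrac a2\partial_\nu\log q=(n-1)c\,(\varphi_1^{\kappa/2}-\varphi_2^{\kappa/2})\le0 .$$
So $(\star)$ gives $dq(p)=0$ and $\Delta q(p)\le0$. This contradicts
$$a\operatorname{div}(\varphi_2^2\nabla q)=a(\varphi_2\Delta\varphi_1-\varphi_1\Delta\varphi_2)=K\varphi_1\varphi_2(\varphi_1^\kappa-\varphi_2^\kappa)>0\quad\text{at }p.$$
Hence $\varphi_1\le\varphi_2$, and equality follows by symmetry.
\end{proof}

\section{Solving the Lichnerowicz equation}

Problem \eqref{lich} is the case $R=\scal$, $K=n(n-1)$, $A=|L|^2$, with $h=H_i$, $b=\epsilon_iL_{\nu\nu}$ and $c=-\epsilon_i\tau\le1$ on $\sigma_i$. The critical components are those where $c=1$. Lemma \ref{lmSub} provides arbitrarily small subsolutions. By Propositions \ref{propEx} and \ref{propDecay}, Theorem \ref{thmLich} follows once we have one supersolution.

\subsection{Change of unknown and of metric}

As in \cite{LN}, write the new metric as $v^{-2}g$, so that $v=\varphi^{-\kappa/2}$. Then $\varphi^{-\kappa-1}\cP\varphi$ and $\varphi^{-1-\kappa/2}\cB\varphi$ become
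\begin{align*}
Q(v)&=(n-1)\big[2v\Delta v+n(1-|dv|^2)\big]+\scal\,v^2-Av^{2n},\\
B(v)&=(n-1)(\partial_Nv-c)-H_iv-bv^n .
\end{align*}
Equivalently,
$$Q(v)=\scal(v^{-2}g)+n(n-1)-Av^{2n},\qquad B(v)=-H_i(v^{-2}g)-(n-1)c-bv^n .$$
Both expressions are therefore unchanged by the substitution
\begin{equation}\label{cov}
(g,v,A,b)\longmapsto(e^{2\omega}g,\ e^\omega v,\ e^{-2n\omega}A,\ e^{-n\omega}b).
\end{equation}
A supersolution need only be $\cC^2$. While looking for one, we may thus replace $g$ by $e^{2\omega}g$ for any compactly supported $\omega\in\cC^2(M)$. The next normalization is adapted from \cite[Lemme 5.2]{Gi}.

\begin{lemma}\label{lmGauge}
Under \eqref{hyp}, after such a change each critical component $\sigma_i$ has the following properties: $H_i=0$ and $\scal>0$ on $\sigma_i$, and the distance $d_i$ to $\sigma_i$ satisfies $\Delta d_i=o(d_i)$ uniformly as $d_i\to0$.
\end{lemma}

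\begin{proof}
Take a smooth collar $[0,1)\times\sigma_i$ with first coordinate $t$, and use primes for $g'=e^{2\omega}g$. We prescribe $\omega$, $\partial_t\omega$ and $\partial_t^2\omega$ on $\sigma_i$ in turn.

Since $|\mathring S'|^2_{g'}=e^{-2\omega}|\mathring S|^2_g$, the inequality in \eqref{hyp} involves only $\omega|_{\sigma_i}$. Choose this function in $\cC^2$ so that the inequality holds for $g'$. Next, $e^\omega H_i'=H_i+(n-1)\partial_N\omega$, so a choice of $\partial_t\omega\in\cC^1(\sigma_i)$ gives $H_i'=0$. Finally,
$$\ric'=\ric-(n-2)(\nabla^2\omega-d\omega\otimes d\omega)-\big(\Delta\omega+(n-2)|d\omega|^2\big)g .$$
Thus $\partial_t^2\omega$ enters $\ric'(N,N)$ only through the term $-(n-1)|dt|^2\partial_t^2\omega$, and a choice of $\partial_t^2\omega\in\cC^0(\sigma_i)$ gives $\ric'(N',N')=-|S'|^2_{g'}$. Any three functions of classes $\cC^2,\cC^1,\cC^0$ on $\sigma_i$ are the values of $\omega,\partial_t\omega,\partial_t^2\omega$ for some $\omega\in\cC^2$ \cite[Corollary 1.3.4]{Ho}. We cut $\omega$ off inside the collar and drop the primes.

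For a $\cC^2$ metric the geodesic flow is $\cC^1$, so $\nabla d_i$ is $\cC^1$ near $\sigma_i$. Along normal geodesics the Riccati equation gives
$$\partial_{d_i}\Delta d_i=-|\nabla^2d_i|^2-\ric(\nabla d_i,\nabla d_i).$$
The right-hand side is continuous and vanishes on $\sigma_i$, where also $\Delta d_i=H_i=0$. Hence $\Delta d_i=o(d_i)$. By \eqref{gauss}, $\scal=\scal_{\sigma_i}-|\mathring S|^2>0$ on $\sigma_i$.
\end{proof}

\subsection{Construction of a supersolution}

\begin{proof}[Proof of Theorem \ref{thmLich}]
We work in the metric of Lemma \ref{lmGauge}. For each component let $d_i$ be the distance to $\sigma_i$, and let $m_i=(3-\epsilon_i\tau)/4\ge\frac12$. Then $m_i=1$ if $\sigma_i$ is critical, and $c<m_i<1$ on $\sigma_i$ otherwise.

Fix $r\in\cC^2(M)$ which equals $m_id_i$ near each $\sigma_i$, is positive off $\bint$, is constant outside a compact set, and satisfies $|dr|\le1$. For instance, take $r=\chi(\min_im_id_i)$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(s)=s$ near $0$, and $\chi$ is constant beyond a small value of $s$. If $\bint=\emptyset$, take $r=1$.

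For small $\varepsilon>0$ put $v=V(r)$, where
$$V'=\theta-(V/\varepsilon)^3,\qquad V(0)=\varepsilon^5,\qquad\theta=1+\varepsilon^{11}.$$
The exponents are chosen so that $V(0)^3\ll V'(0)-1\ll V(0)^2$. On $[0,\infty)$ the function $V$ is concave and increases towards the equilibrium $\varepsilon\theta^{1/3}$. Hence
\begin{equation}\label{V}
\varepsilon^5\le V\le2\varepsilon,\qquad0<V'<\theta,\qquad rV'(r)\le V(r).
\end{equation}
Moreover $VV''=-3V'(\theta-V')$. As $6\le2n$, this gives
$$nV'^2-2VV''=nV'^2+6V'(\theta-V')\le nV'(2\theta-V').$$
Since $\Delta v=V''|dr|^2+V'\Delta r$, we obtain $Q(v)\ge n(n-1)X+Y$, where
$$X=1-|dr|^2\,V'(2\theta-V'),\qquad Y=2(n-1)vV'\Delta r+\scal\,v^2-Av^{2n}.$$
We have $X\ge1-\theta^2|dr|^2$, and $Y=O(\varepsilon)$ uniformly on $M$. We check that $Q(v)>0$ for small $\varepsilon$ on three regions, chosen independently of $\varepsilon$.
\begin{itemize}
\item Near a noncritical component, $X\ge1-\theta^2m_i^2$, which has a positive limit.
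\item Near a critical component, Lemma \ref{lmGauge} gives $\scal-2(n-1)|\Delta r|/r\ge2\eta$ for some $\eta>0$. By \eqref{V}, $Y\ge(2\eta-Av^{2n-2})v^2\ge\eta\varepsilon^{10}$, whereas $X\ge1-\theta^2\ge-3\varepsilon^{11}$.
\item On the rest of $M$, $r$ has a positive lower bound. By \eqref{V}, $V'=O(\varepsilon)$ there, so $X\to1$ uniformly.
\end{itemize}
Finally, on $\sigma_i$,
$$B(v)=(n-1)\big[m_i(1+\varepsilon^{11}-\varepsilon^{12})-c\big]-H_i\varepsilon^5-b\,\varepsilon^{5n}.$$
If $\sigma_i$ is not critical, this tends to $(n-1)(m_i-c)>0$. If it is critical, then $m_i=c=1$ and $H_i=0$, so $B(v)=(n-1)\varepsilon^{11}+O(\varepsilon^{12})>0$. Returning to the original metric by \eqref{cov}, we obtain the supersolution $\varphi_+=(e^{-\omega}v)^{-2/\kappa}$.
\end{proof}

\subsection{A counterexample with positive Yamabe invariant}

In \cite{Gi} it is shown that there may be no solution when the critical component is a flat torus. We obtain the same obstruction on a sphere by making $\mathring S$ large.

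\begin{proof}[Proof of Theorem \ref{thmCtr}]
On $\mathbb S^{n-1}$ choose a metric $\gamma$, conformal to the round one, which is hyperbolic near the two poles. Let $z$ be the height function. The trace-free part of the $\gamma$-symmetric endomorphism $\nabla z\otimes dz$ vanishes only at the poles, near which $\scal_\gamma<0$. A large constant multiple $S$ of it therefore satisfies $\operatorname{tr}S^2>\scal_\gamma$ everywhere. Put
$$\Mbar=[0,t_0]\times\mathbb S^{n-1},\qquad\gbar=dt^2+\gamma(e^{2tS}\cdot,\cdot).$$
Each level set of $t$ has shape operator $S$, so $\Dbar t=\operatorname{tr}S=0$. By \eqref{gauss},
$$\scal(\gbar)=\scal_t-\operatorname{tr}S^2<0\quad\text{on }\Mbar$$
if $t_0$ is small. Let $\rho=t_0-t$ and $g=\rho^{-2}\gbar$. This metric is asymptotically hyperbolic, and its inner boundary $\{t=0\}$ is conformally round.

Suppose that $\varphi$ is a solution as in the statement, and put $v=\rho\varphi^{-\kappa/2}$. By \eqref{cov}, with $A=b=0$ and $c=1$,
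$$(n-1)\big[2v\Dbar v+n(1-|dv|^2_{\gbar})\big]+\scal(\gbar)\,v^2=0,\qquad\partial_tv=1\ \text{ on }\{t=0\}.$$
The function $v-t$ is positive on $\bint$ and tends to $-t_0$ at $\binf$, so it attains its maximum at some $p\in M$. Its normal derivative vanishes on $\bint$. By $(\star)$ for the metric $\gbar$, we have $dv=dt$ and $\Dbar v\le\Dbar t=0$ at $p$. The left-hand side of the equation is then at most $\scal(\gbar)v^2<0$ at $p$, a contradiction.
\end{proof}

The argument applies to any closed $(\sigma,\gamma)$ and any symmetric trace-free $S$ with $\scal_\gamma<|S|^2$. So all smooth boundary data satisfying the reverse strict inequality in \eqref{hyp} occur on a manifold where the critical problem has no solution.

\end{document}
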